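\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\GL}{\textup{GL}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\ind}{\textup{ind}}
\newcommand{\Sh}{\textup{Sh}}
\newcommand{\St}{\textup{St}}
\newcommand{\Fr}{\textup{Fr}}
\newcommand{\Tr}{\textup{Tr}}
\newcommand{\tr}{\textup{tr}}
\newcommand{\val}{\textup{val}}
\newcommand{\OK}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\finiteG}{\textsf{G}}
\newcommand{\finiteM}{\textsf{M}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tpi}{\tilde\pi}
\newcommand{\trho}{\tilde\rho}
\newcommand{\g}{\mathfrak{g}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

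\title{Base change and $K$-types for unramified unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that quadratic base change for an unramified $p$-adic unitary
group in any number of variables is compatible with Shintani lifting on
compact open subgroups. The multiplicity of a $K$-type in an $A$-packet
is at most the multiplicity of its lift in the base change, and has the
same parity. There is no restriction on the depth or on the residue field.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $E/F$ be an unramified quadratic extension of $p$-adic fields, and let
$\underline G$ be the associated quasi-split unitary group in $n$ variables.
Two liftings are then available. Base change sends an $L$-packet or
$A$-packet for $G=\underline G(F)$ to an irreducible representation of
$\tG=\underline G(E)=\GL(n,E)$. Shintani lifting~\cite{shintani,kawanaka}
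sends an irreducible representation of the reductive quotient $\finiteG_x$
of a parahoric subgroup $G_x$ to one of the corresponding quotient
$\widetilde\finiteG_x$ of $\tG_x$. One would like to know that the second
lifting describes the effect of the first on $K$-types.

Adler and Lansky~\cite{al1} proved this for depth-zero types when $n=3$,
and sketched the case $n=2$. They work through the list of depth-zero
packets. They assume that $p$ is odd, that the residue field has at least
$59$ elements, and that base change and endoscopic lifting preserve depth
zero. Their sequel~\cite{al2} treats ramified $U(2,1)$, and
Blasco~\cite{blasco} studies base change for supercuspidal representations
of $U(2,1)$ by means of types. In higher rank, Lust and
Stevens~\cite{lust-stevens} describe, for odd $p$, the inertial data in the
lift of a depth-zero supercuspidal representation, and Oi~\cite{oi} proves
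that depth is preserved when $p$ is large. We know of no earlier version of
the theorem of~\cite{al1} for general $n$.

In this paper $n$, the residue field, and the depth are all arbitrary.
Packets and base change are those of Mok~\cite{mok}, whose theorems are
completed by~\cite{agikms} and~\cite{halleck-dube}. For $n=3$ they are due
to Rogawski~\cite{rogawski}.

In \S\ref{sec:prelim}, we fix notation and recall Shintani lifting from $K$
to $\tK$, where $K\subset G$ is a \emph{connected} compact open subgroup,
such as a parahoric or Moy--Prasad group, and $\tK\subset\tG$ is its
counterpart over $E$. In \S\ref{sec:packets}, we state the facts that we
need about packets. In \S\ref{sec:explicit}, we express the restrictions to
$K$ of the characters in a packet in terms of twisted characters of $\tG$.
In \S\ref{sec:K-types}, we deduce the following two theorems. Here
$m(\rho,\pi)$ is the multiplicity of $\rho$ in the restriction of $\pi$.

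\begin{thm}
\label{thm:main}
Let $\Pi$ be an $A$-packet for $G$, with base change $\tpi$. Let $K$ be a
connected compact open subgroup of $G$, and let $\rho$ be an irreducible
smooth representation of $K$ with Shintani lift $\trho$. Then
\[
\sum_{\pi\in\Pi} m(\rho,\pi)\ \le\ m(\trho,\tpi),
\]
and the two sides are congruent modulo $2$. In particular, if some member of
$\Pi$ contains $(K,\rho)$, then $\tpi$ contains $(\tK,\trho)$.
\end{thm}

Every irreducible representation of $\finiteG_x$, cuspidal or not, has a
Shintani lift, and so does every character of $G_{x,r}/G_{x,r+}$ for $r>0$.
Thus the theorem applies to all unrefined minimal $K$-types. The next result
also covers the $L$-packets that are not $A$-packets. For $n=3$, it is the
main theorem of~\cite{al1} with all of its hypotheses removed.

\begin{thm}
\label{thm:types}
Let $\Pi$ be any $L$-packet or $A$-packet for $G$, with base change $\tpi$,
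and let $\pi\in\Pi$.
\begin{enumerate}[(i)]
\item The representations $\pi$ and $\tpi$ have the same depth.
\item If $\pi$ contains $(G_x,\sigma)$, where $\sigma$ is inflated from an
irreducible cuspidal representation of $\finiteG_x$, then $\tpi$ contains
$(\tG_x,\tilde\sigma)$, where $\tilde\sigma$ is the Shintani lift of $\sigma$.
\end{enumerate}
\end{thm}

For general $L$-packets, (ii) extends neither to noncuspidal $\sigma$ nor to
positive depth (Remark~\ref{rem:sharp}). As an application of
Theorem~\ref{thm:main}, we obtain the upper bound in Jiang's conjecture on
wavefront sets for these groups (Corollary~\ref{cor:wf}). In
\S\ref{sec:inner}, we discuss the non-quasi-split unitary group. We do not
treat ramified $E/F$.

For tempered packets, the proof is a short extension of known ideas. One
integrates the base change character identity over $K$, using the
correspondence of classes in Kottwitz~\cite{kottwitz}.
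Scholze~\cite[\S2]{scholze} did this for $\GL(n)$. For a general $A$-packet,
that argument only gives a sum of multiplicities with signs, and the terms
can cancel. The sum of the characters without signs is a transfer from an
endoscopic group $H$, a fact that Atobe and Ciubotaru~\cite{atobe-ciubotaru}
use in their work on wavefront sets. Our additional step is to transfer from
$H$ to the twisted group $\tG$ as well. This produces a representation that
is usually not $\tpi$, but that has the same restriction as $\tpi$ to every
compact open subgroup. On $K$ and $\tK$, the two transfers correspond under
Shintani lifting.

\section{Preliminaries}
\label{sec:prelim}

\subsection{General notation and facts}
\label{sec:general}
Let $\OK_F$, $\varpi$, and $k_F$ be the ring of integers, a uniformizer, and
the residue field of $F$, and put $q=|k_F|$. Let $L\supset E$ be the
completion of a maximal unramified extension of $F$, with Frobenius
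automorphism $\Fr$ and with $\val(\varpi)=1$. Write $\varepsilon$ for the
restriction of $\Fr$ to $E$, and for the resulting involution of $\tG$.
Let $\omega=(-1)^{\val}$ be the unramified quadratic character of $E^\times$.
Its restriction to $F^\times$ is the character $\omega_{E/F}$ of class field
theory.

Algebraic groups are underlined, and a tilde indicates points over $E$ or
$k_E$. Parabolic induction is normalized, and is written $\times$ for general
linear groups. The character of $\pi$ is $\theta_\pi$. Compact groups carry
Haar measures of mass one.

\begin{lem}
\label{lem:twist}
Let $P=MU$ be a parabolic subgroup of $G$ or $\tG$, let $\tau$ be a smooth
representation of $M$, and let $\nu$ be an unramified character of $M$. Then
the representations induced from $\tau$ and from $\tau\nu$ have isomorphic
restrictions to every compact open subgroup $C$.
\end{lem}

\begin{proof}
By Mackey's theorem, each restriction is a sum of representations induced
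from the groups $C\cap gPg^{-1}$. The image in $M$ of $g^{-1}Cg\cap P$ is
compact, so $\nu$ is trivial on it.
\end{proof}

Let $\tK$ be an $\varepsilon$-stable compact open subgroup of $\tG$. An
$\varepsilon$-invariant irreducible representation $\tau$ of $\tG$ or of
$\tK$ has an intertwining involution $\tau(\varepsilon)$, unique up to sign.
This gives a twisted character $\theta_{\tau,\varepsilon}$, which for $\tG$
is a locally integrable function~\cite{clozel}. For $\tK$, the twisted
characters form an orthonormal basis of the locally constant
$\varepsilon$-class functions.

Given such representations $\tpi$ of $\tG$ and $\trho$ of $\tK$, let
$t(\trho,\tpi)$ be the trace of the involution
$\phi\mapsto\tpi(\varepsilon)\,\phi\,\trho(\varepsilon)$ of
$\Hom_{\tK}(\trho,\tpi)$. The orthogonality relations for
$\tK\rtimes\langle\varepsilon\rangle$ give
\begin{equation}
\label{eq:t}
t(\trho,\tpi)=\int_{\tK}\theta_{\tpi,\varepsilon}(\delta)\,
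\overline{\theta_{\trho,\varepsilon}(\delta)}\,d\delta .
\end{equation}
Since an involution has eigenvalues $\pm1$,
\begin{equation}
\label{eq:bound}
|t(\trho,\tpi)|\le m(\trho,\tpi),
\qquad
t(\trho,\tpi)\equiv m(\trho,\tpi)\pmod 2 .
\end{equation}

\subsection{Notation related to unitary groups}
Let $V=E^n$, and let $h$ be a Hermitian form on $V$, linear in the first
variable. We take its matrix to be antidiagonal with unit entries of
alternating sign, so that $\varepsilon$ preserves the standard pinning of
$\tG=\GL(V)$. Let $\underline G$ be the unitary group of $h$. The stabilizer
of $\OK_E^n$ in $G$ is a hyperspecial parahoric subgroup $G_y$.

Put $V_L=V\otimes_EL$. We extend any sesquilinear form on $V$ to $V_L$ so
that it is linear in the first variable and $\Fr$-semilinear in the second.
Then $\underline G(L)=\GL(V_L)$, and the action of $\Fr$ on this group is
characterized by
\begin{equation}
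\label{eq:frob}
h(\Fr(g)u,gv)=h(u,v).
\end{equation}
For $\delta\in\tG$, put
\[
\N\delta=\delta\,\varepsilon(\delta),
\qquad
B_\delta(u,v)=h(\delta^{-1}u,v).
\]
The map $\delta\mapsto B_\delta$ identifies $\varepsilon$-conjugacy classes
with isometry classes of nondegenerate sesquilinear forms, and $\N\delta$ is
an isometry of $B_\delta$.

\subsection{Shintani lifting for compact open subgroups}
\label{sec:shintani}
Let $\underline K$ be a smooth affine group scheme over $\OK_F$ with generic
fiber $\underline G$ and connected special fiber. We call
$K=\underline K(\OK_F)$ a \emph{connected} compact open subgroup, regarding
$\underline K$ as part of the data. Put $\tK=\underline K(\OK_E)$ and
$K_L=\underline K(\OK_L)$. For $g\in K_L$, set
\[
\delta(g)=g\,\Fr(g)^{-1},\qquad \gamma(g)=\Fr^2(g)^{-1}g .
\]
The conditions $\delta(g)\in\tK$ and $\gamma(g)\in K$ are equivalent. Let $X$
be the set of $g$ that satisfy them. The next lemma is standard
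(cf.~\cite{kottwitz} and~\cite[\S2]{scholze}).

\begin{lem}
\label{lem:sh}
The rule $\delta(g)\mapsto\gamma(g)$, for $g\in X$, defines a bijection $\Sh$
from the $\varepsilon$-conjugacy classes of $\tK$ to the conjugacy classes of
$K$. For every integrable class function $f$ on $K$,
\[
\int_{\tK}f(\Sh\,\delta)\,d\delta=\int_Kf(\gamma)\,d\gamma .
\]
\end{lem}

\begin{proof}
Each $\underline K(\OK_L/\varpi^m)$ is the group of $\bar k_F$-points of a
connected algebraic group over $k_F$, its Greenberg realization. By Lang's
theorem, the maps $\delta$ and $\gamma$ are surjective on this group, with
finite fibers. Hence they are surjective on $K_L$. So $\delta$ identifies
$X/K$ with $\tK$, and the left action of $\tK$ becomes
$\varepsilon$-conjugation. Likewise $\gamma$ identifies $\tK\backslash X$
with $K$, and the right action of $K$ becomes conjugation. Both sets of
classes are thus identified with $\tK\backslash X/K$.

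The same argument applies modulo $\varpi^m$, where $K$ and $\tK$ are replaced
by finite quotients $K_m$ and $\tK_m$. There, the two classes attached to a
double coset $D$ both have measure $|D|/(|K_m|\,|\tK_m|)$. The two spaces of
classes, with their measures, are the inverse limits of these finite spaces.
\end{proof}

For an $\varepsilon$-invariant irreducible representation $\trho$ of $\tK$,
define a class function $S(\trho)$ on $K$ by
$S(\trho)\circ\Sh=\theta_{\trho,\varepsilon}$. By Lemma~\ref{lem:sh}, these
functions form an orthonormal basis of the locally constant class functions
on $K$. We say that $\trho$ is the \emph{Shintani lift} of $\rho$ if
$S(\trho)=\pm\theta_\rho$.

The map $\Sh$ preserves one more invariant. This is an explicit counterpart
of Kottwitz's comparison of $\kappa$-orbital integrals in~\cite{kottwitz}.

\begin{lem}
\label{lem:gram}
Let $\delta\in\tK$ and $\gamma\in\Sh\,\delta$. Then $\N\delta$ and $\gamma$
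have the same characteristic polynomial. Suppose that $Q\in E[T]$ and that
$h$ is nondegenerate on $\ker Q(\gamma)$. Then the Gram determinants of $h$
on $\ker Q(\gamma)$ and of $B_\delta$ on $\ker Q(\N\delta)$ have valuations
of the same parity.
\end{lem}

\begin{proof}
Choose $g\in X$ with $\delta=\delta(g)$ and $\gamma=\gamma(g)$. Then
$\N\delta=g\,\Fr^2(g)^{-1}=g\gamma g^{-1}$, and by~\eqref{eq:frob},
\[
B_\delta(gu,gv)=h(\Fr(g)u,gv)=h(u,v).
\]
So $g$ is an isometry from $(\ker Q(\gamma)\otimes L,\,h)$ onto
$(\ker Q(\N\delta)\otimes L,\,B_\delta)$. Let $a\in L^\times$ be its
determinant with respect to $E$-bases of the two kernels. The Gram
determinants differ by the factor $a\,\Fr(a)$, whose valuation is even.
\end{proof}

\subsection{Shintani lifting for Moy--Prasad groups}
\label{sec:mp}
For $x$ in the building of $G$ and $r\ge0$, the Moy--Prasad group $K=G_{x,r}$
is connected, and $\tK=\tG_{x,r}$~\cite{yu}. We write $G_x=G_{x,0}$.

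If $r>0$, then $\underline G(L)_{x,r}/\underline G(L)_{x,r+}$ is commutative,
so $\gamma(g)$ and $\N\delta(g)$ have the same image in it. Therefore each
character $\chi$ of $G_{x,r}/G_{x,r+}$ has the Shintani lift $\chi\circ\N$.

If $r=0$, then the reductive quotient $\underline\finiteG_x$ is a product of
unitary groups and groups $R_{k_E/k_F}\GL(m)$. All centralizers in it are
connected, so $\Sh$ induces the usual norm map on classes. Our notion of lift
is thus the one used in~\cite{al1}. For a factor $R_{k_E/k_F}\GL(m)$, the
group of $k_E$-points is $\GL(m,k_E)^2$, with $\varepsilon$ exchanging the
two factors, and the lift of $\sigma$ is $\sigma\otimes\sigma$. For a unitary
factor, lifts exist by~\cite{kawanaka} when $q$ is odd. We give a proof for
all $q$ in Proposition~\ref{prop:finite}.

\section{Description of $L$-packets and $A$-packets for $G$}
\label{sec:packets}

The results in this section are quoted from~\cite[\S2.4 and Theorems~2.5.1
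and~3.2.1]{mok}.

\subsection{$A$-packets}
\label{sec:A}
Let $\psi$ be an $n$-dimensional representation of
$W_E\times\SL(2,\mathbb C)\times\SL(2,\mathbb C)$ that is bounded on $W_E$.
It determines an irreducible unitary representation $\tpi_\psi$ of $\tG$, and
direct sums correspond to parabolic induction. We call $\psi$ an
\emph{$A$-parameter} for $G$ if it is conjugate self-dual of sign
$(-1)^{n-1}$. Twisting by $\omega$ reverses the sign of a conjugate self-dual
representation.

An $A$-parameter has an $A$-packet $\Pi_\psi$, which is a finite multiset of
irreducible representations of $G$. Its base change is $\tpi_\psi$. Each
$\pi\in\Pi_\psi$ carries a character $\langle\,\cdot\,,\pi\rangle$ of the
component group of the centralizer of $\psi$, with values $\pm1$. Put
$s_\psi=\psi(1,1,-1)$.

If $\psi$ is trivial on the second $\SL(2,\mathbb C)$, then $\Pi_\psi$ is a
tempered $L$-packet. If such a $\psi$ factors through a Levi subgroup, then
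$\Pi_\psi$ consists of the constituents of the representations induced from
the corresponding packet of that subgroup.

\subsection{Character identities}
\label{sec:identities}
Suppose that $\psi=\psi_1\oplus\psi_2$, where $\psi_i$ has dimension
$n_i\ge0$ and both summands are conjugate self-dual of sign $(-1)^{n-1}$. Let
$s$ be the element of the centralizer that acts by $1$ on $\psi_1$ and by
$-1$ on $\psi_2$. The element $s_\psi$ is of this form.

The quasi-split group $\underline H=U(n_1)\times U(n_2)$ has the
$A$-parameter $(\psi_1\omega^{n_2},\psi_2\omega^{n_1})$. Let $\Theta_H$ be
the associated stable character. The group $\underline H$ plays two roles.
\begin{enumerate}[(a)]
\item It is an endoscopic group of $G$, through the embedding that twists the
two factors by $\mu_1=\omega^{n_2}$ and $\mu_2=\omega^{n_1}$. By
\cite[Theorem~3.2.1(b)]{mok}, the transfer of $\Theta_H$ to $G$ is
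$\sum_{\pi\in\Pi_\psi}\langle s_\psi s,\pi\rangle\,\theta_\pi$.
\item It is an elliptic twisted endoscopic group of $(\tG,\varepsilon)$,
through the embedding that twists the two factors by $\mu_1=\omega^{n_2}$ and
$\mu_2=\omega^{n_1+1}$. By \cite[Theorem~3.2.1(a)]{mok}, which includes these
composite data, the transfer of $\Theta_H$ to $\tG$ is the
Whittaker-normalized twisted character of
\[
\tpi_{\psi,s}:=\tpi_{\psi_1\oplus\psi_2\omega}
=\tpi_{\psi_1}\times\bigl(\tpi_{\psi_2}\cdot\omega\circ\det\bigr).
\]
\end{enumerate}

We need these statements as identities of functions. A stable class
$\gamma_H$ in $H$ is determined by its two characteristic polynomials $P_1$
and $P_2$. It is \emph{related} to $\gamma\in G$ (resp.\ to $\delta\in\tG$)
if $P=P_1P_2$ is the characteristic polynomial of $\gamma$ (resp.\ of
$\N\delta$). When $P$ is separable, the ordinary and twisted Weyl integration
formulas turn (a) and (b) into
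\begin{align}
\label{eq:ordinary}
\sum_{\pi\in\Pi_\psi}\langle s_\psi s,\pi\rangle\,\theta_\pi(\gamma)
&=\sum_{\gamma_H}\Delta(\gamma_H,\gamma)\,D(\gamma_H)\,\Theta_H(\gamma_H),\\
\label{eq:twisted}
\theta_{\tpi_{\psi,s},\varepsilon}(\delta)
&=\sum_{\gamma_H}\widetilde\Delta(\gamma_H,\delta)\,D(\gamma_H)\,
\Theta_H(\gamma_H).
\end{align}
The sums run over related classes. The symbols $\Delta$ and
$\widetilde\Delta$ denote the transfer factors without the term
$\Delta_{IV}$, and $D=|D_H/D_G|^{1/2}$ is the usual ratio of Weyl
discriminants. The same $D$ occurs in both formulas because the twisted
discriminant of $\delta$ is a constant multiple of the discriminant of
$\N\delta$. We absorb all normalizing constants into $\Delta$ and
$\widetilde\Delta$. They do not depend on $\psi$.

\subsection{$L$-packets}
\label{sec:L}
A general $L$-packet is obtained from the Langlands classification. Let
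$\underline P=\underline M\,\underline U$ be a parabolic subgroup, with
$\underline M=\prod_iR_{E/F}\GL(m_i)\times\underline G'$ and $\underline G'$
a quasi-split unitary group. The packet consists of the Langlands quotients
of the representations
\[
\ind_P^G\pi_M,\qquad \pi_M=\Bigl(\bigotimes_i\tau_i\Bigr)\otimes\pi'.
\]
Here the $\tau_i$ are fixed essentially tempered representations with
strictly decreasing positive exponents, and $\pi'$ runs over a tempered
packet for $G'$. Let $\tpi'$ be the base change of that packet, and put
$\tpi_M=\bigotimes_i(\tau_i\otimes\tau_i)\otimes\tpi'$, with $\varepsilon$
exchanging the two copies of $\GL(m_i,E)$ in $\widetilde M$. The base change
of the $L$-packet is the Langlands quotient of
$\ind_{\widetilde P}^{\tG}\tpi_M$.

\section{Explicit base change on compact subgroups}
\label{sec:explicit}

\subsection{Transfer factors}
\label{sec:factors}
Keep the notation of \S\ref{sec:identities}, and assume that $P$ is separable
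and that $P(\pm1)\ne0$. Let $A=E[T]/(P_2)$, and let $\xi$ be the image of
$T$. The algebra $A$ has an involution that extends $\varepsilon$ and inverts
$\xi$. Identify $\ker P_2(\gamma)$ (resp.\ $\ker P_2(\N\delta)$) with $A$.
The restriction of $h$ (resp.\ $B_\delta$) then has the form
$(u,v)\mapsto\Tr_{A/E}(zu\bar v)$ for some $z\in A^\times$.

Put $\iota=0$ in the ordinary case and $\iota=1$ in the twisted case, so that
$\mu_1=\omega^{n_2}$ and $\mu_2=\omega^{n_1+\iota}$.
Waldspurger~\cite[\S1.10]{waldspurger} computes the transfer factor in both
cases. Up to a nonzero constant, it is
\begin{equation}
\label{eq:wald}
\mu_1\!\left(\frac{P_1(0)}{P_1(-1)}\right)
\mu_2\!\left(\frac{P_2(0)}{P_2(-1)}\right)
\omega_{E/F}\bigl(N_{A/E}(C)\bigr),
\end{equation}
where
\[
C=\eta\,z^{\pm1}\,P'(\xi)\,P(-1)^{-1}\,\xi^{j}\,(1+\xi)^{e}.
\]
Here $e\in\{0,1\}$ is congruent to $n+\iota$ modulo $2$. The constant
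$\eta\in E^\times$, the integer $j$, and the exponent of $z$ do not depend on
the elements, and their values will not matter. The element $C$ is fixed by
the involution. Waldspurger writes the last factor as a product of quadratic
characters, one for each field factor of the fixed algebra. Each of these is
$\omega_{E/F}$ composed with a norm, which gives the form above.

Let $d(\gamma)$ be the valuation, modulo $2$, of the Gram determinant of $h$
on $\ker P_2(\gamma)$. Let $\tilde d(\delta)$ be that of $B_\delta$ on
$\ker P_2(\N\delta)$. Let $r(\gamma_H)$ be the valuation of the resultant of
$P_1$ and $P_2$.

\begin{lem}
\label{lem:factors}
There are nonzero constants $c_0$ and $c_1$, depending only on $(n_1,n_2)$,
such that
\[
\Delta(\gamma_H,\gamma)=c_0\,(-1)^{r(\gamma_H)+d(\gamma)},
\qquad
\widetilde\Delta(\gamma_H,\delta)=c_1\,(-1)^{r(\gamma_H)+\tilde d(\delta)}
\]
whenever all roots of $P$ are units.
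\end{lem}

\begin{proof}
The elements $\xi$, $P_1(0)$, and $P_2(0)$ are units. Put
$v_i=\val P_i(-1)$. We have $P'(\xi)=P_1(\xi)P_2'(\xi)$, and
\[
\val N_{A/E}(P_1(\xi))=r(\gamma_H),\qquad \val N_{A/E}(1+\xi)=v_2 .
\]
In the basis $1,\xi,\dots,\xi^{n_2-1}$, the Gram determinant of
$\Tr_{A/E}(zu\bar v)$ is $N_{A/E}(zP_2'(\xi))$ times a unit. Write $d$ for
$d(\gamma)$ or $\tilde d(\delta)$, according to the case. Up to a constant,
\eqref{eq:wald} is therefore $-1$ raised to the power
\[
n_2v_1+(n_1+\iota)v_2+d+r(\gamma_H)+n_2(v_1+v_2)+ev_2 .
\]
The coefficient of $v_1$ is $2n_2$, and that of $v_2$ is $n+\iota+e$. Both
are even.
\end{proof}

\subsection{Restrictions of characters}

\begin{thm}
\label{thm:restriction}
Let $\psi$ and $s$ be as in \S\ref{sec:identities}. The sign of
$\tpi_{\psi,s}(\varepsilon)$ can be chosen so that, for every connected
compact open subgroup $K$ and almost all $\delta\in\tK$,
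\begin{equation}
\label{eq:pointwise}
\theta_{\tpi_{\psi,s},\varepsilon}(\delta)
=\sum_{\pi\in\Pi_\psi}\langle s_\psi s,\pi\rangle\,\theta_\pi(\Sh\,\delta).
\end{equation}
Consequently, for every $\varepsilon$-invariant irreducible representation
$\trho$ of $\tK$,
\begin{equation}
\label{eq:mult}
t(\trho,\tpi_{\psi,s})
=\sum_{\pi\in\Pi_\psi}\langle s_\psi s,\pi\rangle
\int_K\theta_\pi(\gamma)\,\overline{S(\trho)(\gamma)}\,d\gamma .
\end{equation}
\end{thm}

\begin{proof}
Let $\delta\in\tK$ and $\gamma\in\Sh\,\delta$, and let $P$ be the
characteristic polynomial of $\gamma$. Its roots are units, since $\gamma$
lies in a compact group. By Lemma~\ref{lem:sh}, after discarding a null set
of $\delta$ we may assume that $P$ is separable and that $P(\pm1)\neq0$.

By Lemma~\ref{lem:gram}, the same classes $\gamma_H$ are related to $\gamma$
and to $\delta$, and $d(\gamma)=\tilde d(\delta)$ for each of them.
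Lemma~\ref{lem:factors} then gives
\[
\widetilde\Delta(\gamma_H,\delta)=c\,\Delta(\gamma_H,\gamma),
\qquad c=c_1/c_0 .
\]
Comparing \eqref{eq:ordinary} and \eqref{eq:twisted} term by term, we obtain
\eqref{eq:pointwise} with its right side multiplied by $c$. By \eqref{eq:t}
and Lemma~\ref{lem:sh}, we obtain \eqref{eq:mult} with the same factor. The
constant $c$ depends only on $(n_1,n_2)$, so we may compute it in a single
example.

Let $\psi_i$ be the sum of $n_i$ copies of the character $\omega^{n-1}$. Take
$K=G_y$, and let $\trho$ be trivial. Then $\tpi_{\psi,s}$ is an irreducible
unramified principal series. It has a line of $\tK$-fixed vectors, so the
left side of \eqref{eq:mult} is $\pm1$. The packet $\Pi_\psi$ consists of the
constituents of an unramified unitary principal series of $G$. Hence
$\sum_\pi\dim\pi^K=1$, and the right side of \eqref{eq:mult} is also $\pm1$.
Thus $c=\pm1$, and we absorb this sign into $\tpi_{\psi,s}(\varepsilon)$.
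\end{proof}

\subsection{Shintani lifting for $\finiteG_x$}

\begin{prop}
\label{prop:finite}
For every $q$, each irreducible representation of $\finiteG_x$ has a Shintani
lift.
\end{prop}

\begin{proof}
By \S\ref{sec:mp}, it is enough to treat a finite unitary group. Since $n$ is
arbitrary, we may take $x=y$.

For an irreducible cuspidal representation $\tau$ of $\GL(m,k_E)$, let
$\hat\tau$ be the depth-zero supercuspidal representation of $\GL(m,E)$ that
contains $\tau$ and on which $\varpi$ acts trivially. Let $\lambda$ assign a
partition $\lambda(\tau)$ to each such $\tau$, with $\sum_\tau
m(\tau)\,|\lambda(\tau)|=n$. Let $\tpi_\lambda$ be the product, over all
$\tau$ and $i$, of the generalized Steinberg representations
$\St(\hat\tau,\lambda(\tau)_i)$. It is irreducible and tempered.

By~\cite{schneider-zink}, the irreducible representations of $\GL(n,k_E)$ can
be labeled $\tilde\sigma_\lambda$ with the following property. The space of
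$\tG_{y,0+}$-fixed vectors in $\tpi_\lambda$ contains $\tilde\sigma_\lambda$
exactly once, and its other constituents are of the form $\tilde\sigma_\mu$
with $\mu>\lambda$ in the dominance order. Since
$\varepsilon(\varpi)=\varpi^{-1}$ in $\tG$, the map $\tau\mapsto\hat\tau$
commutes with $\varepsilon$. So $\varepsilon$ permutes the $\tpi_\lambda$
through an order-preserving action on the labels. By triangularity, it
permutes the $\tilde\sigma_\lambda$ in the same way.

Suppose that $\lambda$ is $\varepsilon$-invariant. Then the parameter of
$\tpi_\lambda$ is conjugate self-dual. Collect its irreducible conjugate
self-dual summands of sign $(-1)^n$ into $\psi_2\omega$, and collect the rest
into $\psi_1$. This gives $\tpi_\lambda=\tpi_{\psi,s}$ with
$\psi=\psi_1\oplus\psi_2$. By \eqref{eq:mult}, the class function
\[
\sum_{\mu\ge\lambda,\ \varepsilon(\mu)=\mu}
t(\tilde\sigma_\mu,\tpi_\lambda)\,S(\tilde\sigma_\mu)
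\]
is the character of the virtual representation
$\sum_\pi\langle s,\pi\rangle\,\pi^{G_{y,0+}}$ of $\finiteG_y$. Its
coefficients are integers, and the coefficient for $\mu=\lambda$ is $\pm1$.
By descending induction on $\lambda$, each $S(\tilde\sigma_\lambda)$ is a
virtual character. These functions form an orthonormal basis of the class
functions on $\finiteG_y$. Hence they are, up to sign, exactly the
irreducible characters.
\end{proof}

\section{Compatibility of base change and $K$-types}
\label{sec:K-types}

\subsection{$A$-packets}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Pi=\Pi_\psi$, and apply Theorem~\ref{thm:restriction} with
$s=s_\psi$. Since $s_\psi^2=1$, all of the signs
$\langle s_\psi s,\pi\rangle$ equal $1$. Since $S(\trho)=\pm\theta_\rho$,
equation \eqref{eq:mult} reads
\[
\sum_{\pi\in\Pi}m(\rho,\pi)=\pm\,t(\trho,\tpi_{\psi,s_\psi}).
\]
By \eqref{eq:bound}, the left side is at most $m(\trho,\tpi_{\psi,s_\psi})$
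and has the same parity. Finally, $\tpi_{\psi,s_\psi}$ and
$\tpi=\tpi_{\psi_1}\times\tpi_{\psi_2}$ are induced from representations that
differ by an unramified character. By Lemma~\ref{lem:twist},
$m(\trho,\tpi_{\psi,s_\psi})=m(\trho,\tpi)$.
\end{proof}

\begin{rem}
The same proof applies to a representation $\rho$ that has no lift. Expand
$\theta_\rho$ in the basis $\{S(\trho)\}$. If $\rho$ occurs in a member of
$\Pi$, then \eqref{eq:mult} shows that $\tpi$ contains some $\trho$ that
appears in this expansion.
\end{rem}

\begin{rem}
The congruence gives a partial converse: if $m(\trho,\tpi)$ is odd, then some
member of $\Pi$ contains $\rho$. The converse fails in general. For $n=3$, an
unramified principal series of $\tG$ contains the lift of the cuspidal
unipotent representation of $\finiteG_y$ twice. No principal series of $G$
contains that cuspidal representation.
\end{rem}

\subsection{$L$-packets}
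Let $\Pi$ be an $L$-packet with base change $\tpi$. In the notation of
\S\ref{sec:L}, let $\pi\in\Pi$ be the Langlands quotient of $\ind_P^G\pi_M$.

\begin{prop}
\label{prop:standard}
If $\pi$ contains $(K,\rho)$ and $\rho$ has a Shintani lift $\trho$, then
$\ind_{\widetilde P}^{\tG}\tpi_M$ contains $(\tK,\trho)$.
\end{prop}

\begin{proof}
Let $\pi_M^0$ and $\tpi_M^0$ be the tempered representations obtained by
setting the exponents of the $\tau_i$ equal to zero. By
Lemma~\ref{lem:twist}, $\ind_P^G\pi_M^0$ contains $\rho$. Its constituents
lie in a tempered packet whose base change is
$\ind_{\widetilde P}^{\tG}\tpi_M^0$. This representation contains $\trho$ by
Theorem~\ref{thm:main}. Now apply Lemma~\ref{lem:twist} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}(ii)]
For $A$-packets, the result follows from Theorem~\ref{thm:main} and
Proposition~\ref{prop:finite}. So let $\Pi$ be an $L$-packet as above.

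The representation $\ind_P^G\pi_M$ contains $(G_x,\sigma)$. Fix a maximal
split torus of $M$. The double cosets of $P$ and a parahoric subgroup in its
apartment have representatives in its normalizer. By Mackey's theorem, after
replacing $(G_x,\sigma)$ by a $G$-conjugate, we may therefore assume that $x$
lies in this apartment and that
\[
\Hom_{G_x\cap P}(\sigma,\pi_M)\neq0 .
\]
The image of $G_x\cap P$ in $\finiteG_x$ is a parabolic subgroup. Its Levi
factor is $\finiteM_x$, and its unipotent radical is the image of
$G_x\cap U$. Since $U$ acts trivially on $\pi_M$ and $\sigma$ is cuspidal,
this radical is trivial. Thus $\underline\finiteM_x=\underline\finiteG_x$,
and $\pi_M$ contains $(M_x,\sigma)$.

It follows that $\tpi_M$ contains $(\widetilde M_x,\tilde\sigma)$. For the
factor $G'$, this is Theorem~\ref{thm:main}. For the general linear factors,
it follows from the description of the lift in \S\ref{sec:mp}.

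The Langlands quotient $\tpi$ embeds in the representation induced from
$\tpi_M$ along the opposite parabolic subgroup $\widetilde M\widetilde U^-$.
By Frobenius reciprocity, the normalized Jacquet module
$\tpi_{\widetilde U^-}$ has $\tpi_M$ as a quotient. The natural map
\[
\tpi^{\tG_{x,0+}}\longrightarrow
(\tpi_{\widetilde U^-})^{\widetilde M_{x,0+}}
\]
is $\widetilde M_x$-equivariant, and it is surjective by Jacquet's lemma (see
\cite[Proposition~6.7]{mp2}). So $\tpi^{\tG_{x,0+}}$ contains $\tilde\sigma$
as a representation of $\widetilde\finiteM_x=\widetilde\finiteG_x$.
\end{proof}

\begin{rem}
\label{rem:sharp}
In Proposition~\ref{prop:standard}, the induced representation cannot be
replaced by $\tpi$. Let $n=2$, and let $\pi$ be the principal series induced
from $\omega|\cdot|_E^{1/2}$. It is irreducible, and its base change is
$\omega\circ\det$ (see~\cite[\S3]{al1}). Now $\pi$ contains the Steinberg
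representation of $\finiteG_y$, whose lift does not occur in
$\omega\circ\det$.

For an example of positive depth, twist $\pi$ by $\chi\circ\det$, where
$\chi$ has depth one. The twist contains several characters of
$G_{y,1}/G_{y,1+}$, and all of them are unrefined minimal $K$-types. Its base
change is one-dimensional, so it contains the lift of only one of them.
\end{rem}

\subsection{Depth}

\begin{proof}[Proof of Theorem~\ref{thm:types}(i)]
We use three results of Moy and Prasad. First, an irreducible representation
contains an unrefined minimal $K$-type, and each such type has the same depth
as the representation~\cite[Theorem~5.2]{mp1}. Second, all subquotients of a
representation parabolically induced from an irreducible one have the same
depth~\cite[Theorem~5.2]{mp2}. Third, for $r>0$, a character of
$G_{x,r}/G_{x,r+}$ is an unrefined minimal $K$-type exactly when the
corresponding vector in the dual space is semistable for
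$\underline\finiteG_x$~\cite[\S4]{mp1}.

Let $\pi$ have depth $r$, and let $(G_{x,r},\rho)$ be an unrefined minimal
$K$-type in $\pi$. By Theorem~\ref{thm:main} or
Proposition~\ref{prop:standard}, its lift $\trho$ occurs in $\tpi$ or in a
subquotient of $\ind_{\widetilde P}^{\tG}\tpi_M$. In either case it occurs in
an irreducible representation of the same depth as $\tpi$.

If $r=0$, then $\trho$ is trivial on $\tG_{x,0+}$, so this depth is zero. If
$r>0$, then $\trho=\rho\circ\N$ corresponds to the same vector as $\rho$, now
viewed over $k_E$. Semistability is a geometric condition, so
$(\tG_{x,r},\trho)$ is an unrefined minimal $K$-type. Hence $\tpi$ has depth
$r$.
\end{proof}

\subsection{Wavefront sets}
Let $\g$ be the Lie algebra of $G$. Near the identity, we have the local
character expansion
$\theta_\pi\circ\exp=\sum_{\mathfrak o}c_{\mathfrak o}(\pi)\hat\mu_{\mathfrak o}$,
where $\mathfrak o$ runs over the nilpotent orbits in
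$\g$~\cite{harish-chandra}. The following bound is part of the local form of
Jiang's conjecture (see~\cite{liu-shahidi}). For split symplectic and
orthogonal groups and large $p$, Atobe and Ciubotaru~\cite{atobe-ciubotaru}
prove the analogous bound on dimensions, and prove the bound itself under a
further hypothesis.

\begin{cor}
\label{cor:wf}
Let $\lambda$ be the partition of $n$ given by the restriction of $\psi$ to
the second $\SL(2,\mathbb C)$. If $\pi\in\Pi_\psi$ and
$c_{\mathfrak o}(\pi)\ne0$, then the Jordan type of $\mathfrak o$ is
dominated by the transpose of $\lambda$.
\end{cor}

\begin{proof}
By~\cite[II.2]{mw}, the orbits in the expansion of $\tpi_\psi$ have Jordan
type dominated by the transpose of $\lambda$. So it is enough to show that
$\mathfrak o$ lies in the closure of one of them. We may assume that
$\mathfrak o$ is maximal, for the closure order, among the orbits in the
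expansion of $\pi$.

Put $\tilde\g_0=M_n(\OK_E)$ and $\g_0=\g\cap\tilde\g_0$. Let $\Lambda$ be a
character of $F$ that is trivial on $\OK_F$ but not on $\varpi^{-1}\OK_F$.
Choose $Y\in\mathfrak o\cap\g_0$. Let $d$ be so large that $Y+\varpi^d\g_0$
meets no other orbit in the expansion of $\pi$.

For large $m$ with $m+d$ even, the formula
$\chi(\exp Z)=\Lambda(\tr(\varpi^{-m-d}YZ))$ defines a character of the
commutative group $G_{y,m}/G_{y,m+d}$. As in \S\ref{sec:mp}, its Shintani
lift is $\tilde\chi=\chi\circ\N$. This is given by the same formula, with
$\Lambda\circ\Tr_{E/F}$ in place of $\Lambda$. Integrate the local character
expansion against $\bar\chi$, using $\Lambda\circ\tr$ to define the Fourier
transform. By the homogeneity of nilpotent orbital integrals,
\[
m(\chi,\pi)=\sum_{\mathfrak o'}c_{\mathfrak o'}(\pi)\,
q^{(m+d)\dim(\mathfrak o')/2}\,\mu_{\mathfrak o'}(Y+\varpi^d\g_0).
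\]
Only $\mathfrak o'=\mathfrak o$ contributes, so $m(\chi,\pi)\neq0$. By
Theorem~\ref{thm:main}, $m(\tilde\chi,\tpi_\psi)\ne0$. The analogous formula
for $\tG$ then shows that $Y+\varpi^d\tilde\g_0$ meets an orbit in the
expansion of $\tpi_\psi$. This holds for all large $d$, and there are only
finitely many orbits. So $Y$ lies in the closure of one of them.
\end{proof}

\section{On the non-quasi-split unitary group}
\label{sec:inner}

For even $n$, there is a second unitary group $G^\flat$. It is attached to a
Hermitian form $h^\flat(u,v)=h(b^{-1}u,v)$, where $b\in\tG$ is self-adjoint
and $\val\det b$ is odd.

\begin{prop}
Theorem~\ref{thm:main} holds for every $A$-packet of $G^\flat$ that satisfies
\eqref{eq:ordinary} up to sign. In particular, it holds for all tempered
packets, and Theorem~\ref{thm:types} holds for all $L$-packets of $G^\flat$.
\end{prop}

\begin{proof}
The Galois involution of $\tG$ defined by $G^\flat$ is
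$g\mapsto b\,\varepsilon(g)\,b^{-1}$, and $b\,\varepsilon(b)=1$. So the norm
of $\delta$, its sesquilinear form, and the value at $\delta$ of a twisted
character, all taken relative to $h^\flat$, are those of $\delta b$ relative
to $h$. Hence \eqref{eq:twisted} and the second formula of
Lemma~\ref{lem:factors} are unchanged.

The transfer factor for the pure inner form $G^\flat$ is obtained from that
of $G$ by pairing $s$ with the relative position of two stably conjugate
elements. This pairing is $-1$ raised to the difference of their invariants
$d$. So the first formula of Lemma~\ref{lem:factors} holds as well, with the
same $c_0$. Lemmas~\ref{lem:sh} and~\ref{lem:gram} do not use the choice of
Hermitian form. Therefore Theorem~\ref{thm:restriction} holds for $G^\flat$,
with the constant $c=\pm1$ that we have already computed.

The proofs of Theorems~\ref{thm:main} and~\ref{thm:types} now apply without
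change. For tempered parameters, the identity \eqref{eq:ordinary} for
$G^\flat$ and the description of packets by parabolic induction are proved
in~\cite[Theorem~1.6.1]{kmsw}.
\end{proof}

\end{document}
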